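\documentclass[aps,prd,amsmath,amssymb,nofootinbib,reprint]{revtex4-1}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\def\tr{\mathop{\rm tr}}
\def\CN{{\cal N}}
\def\CT{{\cal T}}
\def\U{{\rm U}}
\def\SU{{\rm SU}}
\def\Sp{{\rm Sp}}
\def\eps{\varepsilon}

\begin{document}

\title{A lower bound in the search for minimal 4d $\mathcal{N}=1$ SCFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an infinite class of 4d $\CN=1$ flows: the $A_N$ and $D_N$ Argyres-Douglas theories with a superpotential for their Coulomb branch operators and any number of singlets. Every interacting fixed point in the class has $a\ge 27/80$, whatever its accidental symmetries. This excludes the smallest current candidate, $(a,c)=(633/2000,683/2000)$. If flipping the Coulomb branch operator $u$ of the $A_2$ theory produces no accidental symmetry, the bound improves to $a\ge 0.3451\ldots$ and is sharp. The deformation $W=u^2$ of Xie and Yonekura attains it. That flow acquires an accidental $\U(1)$ symmetry and ends on the known theory $\CT_0$, and so does the flow proposed for the smaller candidate.
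\end{abstract}

\maketitle

\section{Introduction}

The $a$-theorem~\cite{KS} makes it meaningful to ask for the smallest interacting conformal field theory in four dimensions. With $\CN=2$ supersymmetry the expected answer is the $A_2$ Argyres-Douglas (AD) theory~\cite{AD}, which has $(a,c)=(43/120,11/30)$~\cite{ST}. With $\CN=1$ supersymmetry the answer is unknown.

Xie and Yonekura~\cite{XY}, and independently Buican and Nishinaka~\cite{BN}, deformed the $A_2$ theory by $W=u^2$, where $u$ is its Coulomb branch operator. Assuming no accidental symmetry, they found $(a,c)=(263/768,271/768)\simeq(0.3424,0.3529)$. It was argued in \cite{XY} that this is minimal among the relevant deformations of the $A_2$ theory and the quadratic deformations of other AD theories.

There is a competitor. Deforming the $A_4$ theory by its operator of dimension $10/7$ gives, under the same assumption, $(a,c)=(633/2000,683/2000)=(0.3165,0.3415)$~\cite{Giacomelli}. Whether this fixed point exists was left open in \cite{XY}. The same values later appeared in a scan of several thousand fixed points that pass the tests of the superconformal index~\cite{CMNS}. To our knowledge this is the smallest viable candidate at present.

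In this letter we show that the $A_4$ flow cannot reach such a fixed point, and that the $u^2$ flow is minimal in a much larger class than that of \cite{XY}. The class, defined in \eqref{eq:class}, consists of all $A_N$ and $D_N$ theories with a superpotential for the Coulomb branch operators and any number of singlets. Every interacting fixed point in it obeys
\begin{equation}
a\ \ge\ \frac{27}{80}=0.3375. \label{eq:bound1}
\end{equation}
This requires no assumption about accidental symmetries.

A sharp bound follows from one hypothesis, called (H) below: the $A_2$ theory coupled to a singlet by $W=Mu$ has no accidental symmetry. Its fixed point is then the theory $\CT_0$ of \cite{MNS}, and we obtain
\begin{equation}
a\ \ge\ a_*=\frac{81108+1465\sqrt{1465}}{397488}\simeq0.3451. \label{eq:bound2}
\end{equation}
Under (H) both the $u^2$ flow and the $A_4$ flow end on $\CT_0$, so both sets of central charges quoted above must be corrected. Thus we do not produce a smaller theory. We show that the class contains none, and we identify its minimum.

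Several ingredients are borrowed. The independence of infrared (IR) physics from D-terms is the familiar absence of phase transitions in supersymmetric theories~\cite{SW,IS}, which we phrase using \cite{GKSTW}. It was explained in \cite{Strassler,AI} that a double-trace deformation can lead to an emergent field with an irrelevant mass term, and a related stability criterion was proposed in \cite{CXY}. What is new is the bounds, and the identification of the end points of the two flows.

\section{Field theory construction}

We work at the level of rigor usual in supersymmetric dynamics, with three standard assumptions. First, in the vacuum under study each flow ends on a unitary superconformal field theory (SCFT), possibly free or trivial, and over a finite range of scales the flow depends continuously on couplings and vevs. Second, F-terms depend holomorphically on the couplings~\cite{Seiberg}. Third, $a$ decreases along flows started by relevant operators or by vevs~\cite{KS}. These have two consequences.

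\smallskip
(I) {\it A continuous change of D-terms does not change the end point of a flow, up to exactly marginal deformations.}
\smallskip

To see this, let $s$ label such a family and let the flow with $s=s_0$ end on $\CT$. Choose a scale at which this flow is very close to $\CT$. By continuity, a flow with nearby $s$ is also close to $\CT$ at that scale. We may promote $s-s_0$ to a general real superfield, so it cannot enter F-terms, and the two flows differ by a D-term. A unitary $\CN=1$ SCFT has no relevant D-terms, and the marginal ones are conserved current multiplets, which only redefine operators~\cite{GKSTW}.\footnote{A Fayet-Iliopoulos term for an IR free photon cannot arise either, since it is not gauge invariant when its coefficient is a general real superfield.} So the nearby flow also ends on $\CT$. The end point is locally constant in $s$, and hence constant.

Adding a $\U(1)$ current multiplet as a D-term is equivalent to rescaling the couplings according to their charges. So we may rescale the kinetic term of any elementary chiral field. In an $\CN=2$ SCFT we may also use $R_{\U(1)}-R_{\SU(2)}$, which is an $\CN=1$ flavor symmetry. Consider a Coulomb branch operator of dimension $\Delta$. This symmetry multiplies its superpotential coupling by $\zeta^{\Delta}$ and the associated $\CN=2$ coupling by $\zeta^{\Delta-2}$. A change of scale multiplies them by $\zeta^{3-\Delta}$ and $\zeta^{2-\Delta}$, and masses are likewise unchanged by the combination. Therefore a superpotential for Coulomb branch operators may be multiplied by any nonzero constant at fixed $\CN=2$ couplings.\footnote{Couplings that are irrelevant in the ultraviolet must be kept small at the cutoff. These conditions are linear inequalities for the logarithms of the rescaling parameters, so the allowed family is connected and (I) still applies.}

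\smallskip
(II) {\it Suppose that the couplings and vevs of a family of flows tend, as $\eps\to0$, to those of a flow ending on $\CT$. If the flows with $\eps\neq0$ end on $\CT'$, then $a(\CT)\ge a(\CT')$.}
\smallskip

Indeed, for small $\eps$ the flow passes arbitrarily close to $\CT$ before it reaches $\CT'$, and the $a$-theorem applies.

\subsection{The end point of the $u^2$ flow}

The $\CN=2$ multiplet of $u$ contains the $\CN=1$ chiral operators $(u,\lambda_\alpha,S)$. We parametrize the R-symmetries of the $A_2$ theory as
\begin{equation}
R=\tfrac52\rho\,R_{\U(1)}+\left(1-\tfrac52\rho\right)R_{\SU(2)} .
\end{equation}
The charges are in Table~\ref{tab:R}. The $\CN=2$ fixed point has $\rho=2/15$, and $W=u^2$ preserves $\rho=1/6$. The anomalies $\tr R_{\U(1)}^3=\tr R_{\U(1)}=-2/5$ and $\tr R_{\U(1)}R_{\SU(2)}^2=14/5$~\cite{ST} give
\begin{equation}
\tr R=-\rho,\qquad \tr R^3=21\rho-105\rho^2+125\rho^3 .
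\end{equation}

Now flip $u$, that is, add a free chiral field $M$ with $W=Mu$. This preserves $R$ for all $\rho$, and the fermion in $M$ has charge $1-6\rho$. The formulas $a=\frac{3}{32}(3\tr R^3-\tr R)$ and $c=a-\frac1{16}\tr R$~\cite{AFGJ} become
\begin{align}
a(\rho)&=\tfrac{3}{32}\left(2+16\rho+9\rho^2-273\rho^3\right), \label{eq:cubic}\\
c(\rho)&=a(\rho)-\tfrac1{16}(1-7\rho).
\end{align}
We make the following hypothesis where indicated.

\smallskip
(H) {\it The flow with $W=Mu$ has no accidental symmetry.}
\smallskip

Then $a$-maximization~\cite{IW} gives $\rho_*=(3+\sqrt{1465})/273\simeq0.1512$, with $a(\rho_*)=a_*$ and $c(\rho_*)\simeq0.3488$. This is the theory $\CT_0$ of \cite{MNS}. It is also the fixed point of an $\SU(2)$ gauge theory with an adjoint $\phi$, doublets $p,q$, a singlet $X$ and
\begin{equation}
W_{\CT_0}=p\phi p+X\tr\phi^2, \label{eq:T0}
\end{equation}
where $M=q\phi q$ and $S=qp$. Flipping $M$ gives back the $A_2$ theory. The reduced index computed in \cite{MNS} reads, in our notation and at $\rho=\rho_*$,
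\begin{align}
{\cal I}={}&t^{6-18\rho}-t^{3+3\rho}(y+y^{-1})+t^{6-12\rho}\nonumber\\
&-t^6+t^{12-36\rho}+t^{12-30\rho}+\cdots . \label{eq:index}
\end{align}
The terms are $M$, $\lambda_\alpha$, $S$, the $\U(1)$ flavor current $J$, $M^2$ and $MS$. The only relevant scalar chiral operators are $M$ and $S$, with $\Delta(M)\simeq1.64$ and $\Delta(S)\simeq2.09$. In particular $M^2$ and $MS$ are irrelevant.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
 & $u$ & $\lambda_\alpha$ & $S$ & $M$\\ \hline
$R$ & $6\rho$ & $1+\rho$ & $2-4\rho$ & $2-6\rho$\\ \hline
\end{tabular}
\caption{Trial R-charges.}
\label{tab:R}
\end{table}

We now show that, given (H), the $u^2$ flow ends on $\CT_0$. Consider the $A_2$ theory with
\begin{equation}
W=hMu+\tfrac12 mM^2 .
\end{equation}
Both terms are relevant, and $h$ has mass dimension $4/5$. Rescaling the kinetic term of $M$ sends $(h,m)$ to $(\zeta h,\zeta^2m)$, so by (I) the end point does not depend on $m/h^{5/4}$.

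For $|m|\gg|h|^{5/4}$ the field $M$ is integrated out while it is weakly coupled. This leaves the $A_2$ theory with the small superpotential $-h^2u^2/2m$, which is the flow of \cite{XY,BN}. For $|m|\ll|h|^{5/4}$ the theory first flows to $\CT_0$. There the mass term has dimension $3.28$, so it dies out and the flow ends on $\CT_0$. By (I) the two end points agree.

\subsection{Chiral ring relation}

The relation $u^2=\bar D^2(\cdots)$ derived in \cite{XY,BN} holds at every finite scale. Since $u\propto M$ in the chiral ring, its IR form is $\bar D^2J\propto M^2$. But the coefficient is an irrelevant coupling. At the fixed point $J$ is conserved and $M^2$ is a nonzero chiral primary, so the nilpotency is lost.

This also explains why the accidental symmetry was not detected. The index and the anomalies of the $u^2$ flow see only the R-symmetry with $\rho=1/6$. At this value $J$ cancels against $M^2$ in \eqref{eq:index}, and \eqref{eq:cubic} gives $263/768$. At $\rho=1/5$ it cancels against $MS$ instead, and \eqref{eq:cubic} gives $633/2000$. As Table~\ref{tab:ac} shows, both candidates are values of the trial function of $\CT_0$ away from its maximum.

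\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$\rho$ & $a(\rho)$ & $c(\rho)$ & candidate\\ \hline
$1/5$ & $633/2000$ & $683/2000$ & $A_4$ flow\\ \hline
$1/6$ & $263/768$ & $271/768$ & $u^2$ flow\\ \hline
$\rho_*$ & $0.3451$ & $0.3488$ & $\CT_0$\\ \hline
\end{tabular}
\caption{Three values of the trial central charges of $\CT_0$.}
\label{tab:ac}
\end{table}

Without (H), the argument shows that the $u^2$ flow and the $Mu$ flow cannot both be free of accidental symmetries. We consider (H) much the more plausible alternative. It exhibits the accidental symmetry of the $u^2$ flow explicitly and reproduces its index and anomalies. The fixed point with $a=263/768$ would instead require an unknown symmetry of the flipped theory, of which \eqref{eq:index} shows no sign.

\subsection{Lower bound on the central charge}

The $A_N$ theory ($N\ge2$) and the $D_N$ theory ($N\ge3$) have Seiberg-Witten curves~\cite{AD,Xie}
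\begin{equation}
y^2=\frac{F(x)}{x^{2\sigma}},\qquad F=x^d+\cdots+x^\sigma\sum_{k=0}^{r-1}u_kx^k .
\end{equation}
Here $(d,\sigma)=(N+1,0)$ for $A_N$ and $(N,1)$ for $D_N$, and the rank is $r=\lfloor(d-1)/2\rfloor$. The $u_k$ are the Coulomb branch operators, in order of decreasing dimension. All other coefficients of $F$ are $\CN=2$ couplings or masses, except that the $x^{d-1}$ term is absent for $A_N$. Let $S_k$ be the partner of $u_k$, which generates the corresponding $\CN=2$ deformation.

We add any number of free chiral fields $Y_b$ and take
\begin{equation}
W=w(u_k,Y_b)+\sum_kf_k(Y_b)S_k . \label{eq:class}
\end{equation}
The functions $w$ and $f_k$ are polynomials, $f_k(0)=0$, and $w$ has no term linear in $Y_b$. Let $\CT$ be the IR theory in the vacuum at the origin, including any free fields. If some $u_k$, $S_k$ or $Y_b$ becomes free, the flip that removes it is again of the form \eqref{eq:class}, so our bounds also apply after its removal.

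Write the linear part of $w$ as $\sum_k\ell_ku_k$, and let $j\ge0$ be the smallest integer such that $\ell_k=0$ for all $k\ge j$. We will show that $\CT$ is free if $j=r$, and that otherwise
\begin{equation}
a(\CT)\ \ge\ \frac{27}{80}+\frac{3}{16}(r-1-j). \label{eq:main}
\end{equation}
Given (H), $27/80$ can be replaced by $a_*$. These statements imply \eqref{eq:bound1} and \eqref{eq:bound2}. The idea is that for $j<r$ an arbitrarily small deformation has a vacuum at which the curve has a cusp.

{\it A curve with a cusp.} Let $j\le r-1$. Then $2j+3\le d$, so we can choose
\begin{equation}
F_\eps=P(x)^2(x-x_0)^3K(x),\quad P=\prod_{i=1}^j(x-x_i), \label{eq:Feps}
\end{equation}
with $K$ monic of degree $d-2j-3$. We take $x_0,\ldots,x_j$ and the roots of $K$ to be distinct and proportional to $\eps$. For $D_N$ we take them nonzero, and for $A_N$ we shift them so that the $x^{d-1}$ term vanishes. This fixes $\CN=2$ couplings and a point of the Coulomb branch, and both tend to zero with $\eps$.

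At this point the cusp gives an $A_2$ theory, with Coulomb parameter $v=F(x_0)$. The $j$ nodes give massless hypermultiplets $(Q_i,\tilde Q_i)$, each charged under its own $\U(1)$ vector multiplet with scalar $\Phi_i$. There are $r-1-j$ further vector multiplets, whose scalars we call $z$.

A tangent vector to the Coulomb branch is a polynomial $G=\sum_k\delta u_kx^k$ of degree less than $r$. The period $\Phi_i$ around the $i$-th node varies as $\delta\Phi_i\propto G(x_i)$, and $\delta v\propto G(x_0)$. These $j+1\le r$ functionals are independent, so $(\Phi_i,v,z)$ are good local coordinates.

{\it Making it a vacuum.} Set $\ell(G)=\sum_k\ell_k\delta u_k$ and
\begin{equation}
\ell_\eps(G)=\ell(G \bmod P).
\end{equation}
By Lagrange interpolation, $\ell_\eps$ is a linear combination of the values $G(x_i)$, so $\ell_\eps=\sum_i\alpha_i\,d\Phi_i$. Also $\ell_\eps\to\ell$, because $P\to x^j$ and $\ell$ depends only on $G\bmod x^j$. Hence, by adding to $w$ terms linear in $u_k$ that vanish with $\eps$, we can arrange that $dw=\ell_\eps$ at the point \eqref{eq:Feps} with $Y_b=0$. A further arbitrarily small change makes all $\alpha_i$ nonzero.

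Next consider the tadpoles of $Y_b$. Varying $Y_b$ changes $F$ by terms $\delta g\,x^{n+\sigma}$ with $n\ge r$. To keep $\Phi_i=0$ we need $G=-\delta g\,x^n \bmod P$, which changes $w$ by $-\delta g\,\ell(x^n\bmod P)$. This tends to zero with $\eps$, since $n\geq j$. So the vevs of the $S_k$ tend to zero. The explicit derivatives $\partial w/\partial Y_b$ do as well, and we cancel the tadpoles by terms linear in $Y_b$ that vanish with $\eps$.

{\it The low energy theory.} By (I) we may replace $w$ by $\mu w$ with $\mu$ very small, and give the $Y_b$ large kinetic terms. The $\CN=2$ low energy description is then reliable, as in \cite{SW}, and
\begin{equation}
W=\sum_i\Phi_i(Q_i\tilde Q_i+\mu\alpha_i)+\mu\,w_2(\Phi,v,z,Y)+\cdots .
\end{equation}
Here $w_2$ is quadratic. The dots are higher order terms and couplings such as $zS$ and $YS$, where $S$ is now the partner of $v$. All of these are irrelevant, or marginally so, at the $\CN=2$ point.

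The hypermultiplets condense. This sets $\Phi_i=0$ and makes those $j$ vector multiplets massive. By adding arbitrarily small quadratic terms to $w$ we make the mass matrix of $(z,Y)$ nondegenerate, and we integrate these fields out. What remains is $r-1-j$ free $\CN=1$ vector multiplets and the $A_2$ theory with
\begin{equation}
W=\tfrac12\mu\kappa\,v^2+(\text{irrelevant operators}) \label{eq:local}
\end{equation}
for some number $\kappa$.

{\it The bound without (H).} If $\kappa\ne0$, include one more free chiral field $M$, and add $hMv+\frac12mM^2$ to $w$. Integrating out $M$ replaces $\kappa$ by $\kappa-h^2/m$. We choose $h^2/m=\kappa$, which is possible with $h$ and $m$ arbitrarily small. Only irrelevant operators are then left in \eqref{eq:local}, so the flow ends on the $A_2$ theory itself together with the free vector multiplets.

As $\eps,h,m\to0$, the couplings and vevs tend to those of the original flow together with a decoupled $M$. A free chiral multiplet has $a=1/48$ and a free vector multiplet has $a=3/16$. So (II) gives
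\begin{equation}
a(\CT)+\frac1{48}\ \ge\ \frac{43}{120}+\frac{3}{16}(r-1-j),
\end{equation}
which is \eqref{eq:main}. If $\kappa=0$, the same inequality holds without the $1/48$.

{\it The bound with (H).} Now we do not add $M$. For $\kappa\neq0$ the leading term of \eqref{eq:local} drives the theory to $\CT_0$. We must check that the other terms, which are small, do not move it away.

The scalar chiral operators of the $A_2$ theory are $v^n$ and $v^nS$~\cite{BBJ}. Under the R-symmetry with $\rho=1/6$, every irrelevant one has charge greater than 2. So do the couplings $W^\alpha\lambda_\alpha v^n$ and $W^\alpha W_\alpha v^{n+1}$ to the free vector multiplets. By holomorphy these terms generate only operators of charge greater than 2. The relevant operators $M$ and $S$ of $\CT_0$ have charges $1$ and $4/3$, so they are not generated. The flow ends on $\CT_0$ and free vector multiplets, and (II) gives \eqref{eq:main} with $a_*$ in place of $27/80$. Equality holds for the $u^2$ flow.

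If one rejects (H) and keeps the assumption of \cite{XY}, the same charges show that the extra terms are irrelevant at that fixed point, and the bound becomes $263/768$. The $u^2$ flow is thus minimal under either alternative.

{\it The case $j=r$.} The $A_N$ and $D_N$ theories are fixed points of $\Sp(r)$ or $\SU(r+1)$ gauge theories with fundamentals and an adjoint $\phi$~\cite{MS,AMS,BG}. Singlets set the Casimirs of $\phi$ to zero, so $\phi$ is nilpotent. The $u_k$ are singlets coupled as $u_k\,q\phi^{2k+1}q$ or $u_k\,\tilde q\phi^kq$, respectively.

If $\ell_{r-1}\neq0$, the F-term of $u_{r-1}$ gives a vev to the last of these mesons. For $\Sp(r)$ the vectors $\phi^nq$ then span the fundamental representation. For $\SU(r+1)$ there are $r$ such vectors, paired nondegenerately with $r$ covectors $\tilde q\phi^n$. In both cases the gauge group is completely broken. By (I) we may take the vev far above the strong coupling scale. What remains is a Wess-Zumino model, which is IR free. This agrees with the results of \cite{BGK,XieYan} for $W=u_{r-1}$.

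\subsection{The $A_4$ theory}

The $A_4$ flow has $w=u_0$, $r=2$ and $j=1$. Since $633/2000<27/80$, it cannot end on the proposed fixed point. It is instructive to see this explicitly. Take
\begin{align}
F&=x^5-15\eps^2x^3-10\eps^3x^2+u_1x+u_0,\nonumber\\
w&=u_0+3\eps u_1 . \label{eq:A4}
\end{align}
The curve has a node at $x=\xi$ when
\begin{equation}
u_1=-5\xi^4+45\eps^2\xi^2+20\eps^3\xi,\quad \frac{du_0}{d\xi}=-\xi\frac{du_1}{d\xi},
\end{equation}
with $u_0=0$ at $\xi=0$. On this locus $dw/d\xi=(3\eps-\xi)\,du_1/d\xi$, so there is a vacuum at $\xi=3\eps$. There $F=(x-3\eps)^2(x+2\eps)^3$ and $du_1/d\xi=-250\eps^3$. To leading order $v=1250\eps^4\delta\xi$ and
\begin{equation}
\delta w=125\eps^3\delta\xi^2=\frac{v^2}{12500\,\eps^5}.
\end{equation}
This vacuum is therefore described by the $u^2$ flow. The operators added in \eqref{eq:A4} are $S_0$, $S_1$ and $u_1$, which would have dimensions $9/5$, $6/5$ and $12/5$ at the proposed fixed point. Taken at face value, the two candidates would be joined by a flow that raises $a$ from $633/2000$ to $263/768$.

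Let us now find the true end point, given (H). We use the $\Sp(2)$ description~\cite{MS,BG} of the deformed theory,
\begin{align}
W={}&p\phi p+u_0(q\phi q-\mu)+u_1\,q\phi^3q\nonumber\\
&+X_1\tr\phi^2+X_2\tr\phi^4,
\end{align}
where indices are contracted with the symplectic form $\omega$. By (I) we may treat the vev $q\phi q=\mu$ at weak coupling, and we use units with $\mu=1$.

The vectors $e_1=q$ and $e_2=\phi q$ span a symplectic plane. Fixing them leaves an $\SU(2)$ acting on its complement. For $\eta$ in the complement, the condition $\phi\in\mathfrak{sp}(2)$ gives
\begin{equation}
\phi e_2=\chi e_1+q',\qquad \phi\eta=\phi'\eta+\omega(q',\eta)e_1,
\end{equation}
with a singlet $\chi$, a doublet $q'$ and an adjoint $\phi'$. Writing $p=p_1e_1+p_2e_2+p'$, we find
\begin{align}
W={}&p_1^2+\chi\,(u_1+2X_1+2\chi X_2-p_2^2)\nonumber\\
&+p'\phi'p'+X_1\tr\phi'^2\nonumber\\
&-2p_2\,q'p'+X_2\left(4q'\phi'q'+\tr\phi'^4\right).
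\end{align}
The first line makes $p_1$, $\chi$ and $u_1$ massive. The second line is \eqref{eq:T0}, and $\tr\phi'^4=\frac12(\tr\phi'^2)^2$ is absorbed by a shift of $X_1$.

The preserved R-symmetry has $\rho=1/5$, with $R(p_2)=R(M)=4/5$ and $R(X_2)=R(S)=6/5$. Allowing for quantum corrections, and again absorbing multiples of $\tr\phi'^2$, the most general superpotential is
\begin{equation}
W=W_{\CT_0}+4X_2M-2p_2S+m\,p_2X_2+m'MS .
\end{equation}

The coefficient $m$ cannot vanish. If it did, we could absorb $m'$ in $X_2$, and we would have the $A_2$ theory with Coulomb parameter $X_2$ and with $p_2$ as its $\CN=2$ coupling. These would span a two-dimensional moduli space with a massless photon. Now turn on the couplings in $F=x^5+g_2x^3+g_3x^2+\cdots$. They have R-charges $4/5$ and $6/5$, so they add only terms linear in $p_2$, $X_2$, $M$ and $S$. The last two shift the coordinates of the moduli space, and the first two give a linear superpotential on it, which has no isolated critical point. But for generic $g_2,g_3$ the curve gives an isolated vacuum with a massless photon, at $F=x^2(x^3+g_2x+g_3)$. Hence $m\neq0$.

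By (I) we may integrate out $p_2$ and $X_2$ at weak coupling. This leaves $\CT_0$ with a small multiple of $MS$, which has dimension $3.73$. So the $A_4$ flow ends on $\CT_0$.

\section{Discussion}

The bounds apply to other proposals as well. The theory $\CT_M$ of \cite{MNS}, with $a\simeq0.20$, was noted there to violate a unitarity condition, and its fate was left open. In our notation it is the $A_2$ theory with $W=YS+Y^2$. Integrating out $Y$ leaves only an irrelevant term, so it flows to the $A_2$ theory. We have not separately analyzed the $\SU(2)$ gauge theory flow of \cite{CMNS} that gives $a=633/2000$. Our conclusion covers it if it is dual to the $A_4$ flow, as proposed there.

For $j=0$ the derivation used only the existence of $A_2$ points arbitrarily close to the origin. So the bounds hold for any $\CN=2$ SCFT with such points, provided $w$ has no linear term. We have not treated linear terms outside the $A_N$ and $D_N$ series, or deformations by Higgs branch operators. Property (II) gives a practical test in those cases. One should check the $a$-theorem also for deformations that break the R-symmetry, because their end points can often be read from the curve.

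Our bounds concern $a$ and not $c$, and they are not bounds on all $\CN=1$ SCFTs. The numerical bootstrap suggests a theory with a nilpotent chiral operator and $c\simeq1/9$~\cite{PS}. Given (H), the $u^2$ flow does not supply a fixed point with such an operator, and a realization has to be sought elsewhere.

\section{Summary}

Every deformation \eqref{eq:class} of an $A_N$ or $D_N$ theory is either IR free or lies arbitrarily close to a theory with a cusp vacuum. The $a$-theorem then gives $a\ge27/80$, which rules out the fixed point with $a=633/2000$ proposed for the $A_4$ flow.

The minimum in this class is reached by the flow of Xie and Yonekura. If the flipped $A_2$ theory has no accidental symmetry, the minimal theory is $\CT_0$, with $(a,c)\simeq(0.3451,0.3488)$, and the $u^2$ flow and the $A_4$ flow are two routes to it.

\begin{thebibliography}{99}
\bibitem{KS} Z.~Komargodski and A.~Schwimmer, arXiv:1107.3987.
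\bibitem{AD} P.~C.~Argyres and M.~R.~Douglas, hep-th/9505062; P.~C.~Argyres, M.~R.~Plesser, N.~Seiberg and E.~Witten, hep-th/9511154; T.~Eguchi, K.~Hori, K.~Ito and S.-K.~Yang, hep-th/9603002.
\bibitem{ST} O.~Aharony and Y.~Tachikawa, arXiv:0711.4532; A.~D.~Shapere and Y.~Tachikawa, arXiv:0804.1957.
\bibitem{XY} D.~Xie and K.~Yonekura, Phys.\ Rev.\ Lett.\ {\bf 117}, 011604 (2016), arXiv:1602.04817.
\bibitem{BN} M.~Buican and T.~Nishinaka, Phys.\ Rev.\ D {\bf 94}, 125002 (2016), arXiv:1602.05545.
\bibitem{Giacomelli} S.~Giacomelli, arXiv:1409.3077.
\bibitem{CMNS} M.~Cho, K.~Maruyoshi, E.~Nardoni and J.~Song, arXiv:2408.02953.
\bibitem{MNS} K.~Maruyoshi, E.~Nardoni and J.~Song, arXiv:1806.08353.
\bibitem{SW} N.~Seiberg and E.~Witten, hep-th/9407087.
\bibitem{IS} K.~Intriligator and N.~Seiberg, hep-th/9408155.
\bibitem{GKSTW} D.~Green, Z.~Komargodski, N.~Seiberg, Y.~Tachikawa and B.~Wecht, arXiv:1005.3546.
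\bibitem{Strassler} M.~J.~Strassler, hep-th/0505153.
\bibitem{AI} A.~Amariti and K.~Intriligator, arXiv:1209.4311.
\bibitem{CXY} T.~C.~Collins, D.~Xie and S.-T.~Yau, arXiv:1606.09260.
\bibitem{Seiberg} N.~Seiberg, hep-ph/9309335.
\bibitem{AFGJ} D.~Anselmi, D.~Z.~Freedman, M.~T.~Grisaru and A.~A.~Johansen, hep-th/9708042.
\bibitem{IW} K.~Intriligator and B.~Wecht, hep-th/0304128.
\bibitem{Xie} D.~Xie, arXiv:1204.2270.
\bibitem{BBJ} C.~Bhargava, M.~Buican and H.~Jiang, arXiv:2205.07930.
\bibitem{MS} K.~Maruyoshi and J.~Song, arXiv:1606.05632 and arXiv:1607.04281.
\bibitem{AMS} P.~Agarwal, K.~Maruyoshi and J.~Song, arXiv:1610.05311.
\bibitem{BG} S.~Benvenuti and S.~Giacomelli, arXiv:1706.02225 and arXiv:1707.05113.
\bibitem{BGK} S.~Bolognesi, S.~Giacomelli and K.~Konishi, arXiv:1505.05801.
\bibitem{XieYan} D.~Xie and W.~Yan, arXiv:2109.04090.
\bibitem{PS} D.~Poland and A.~Stergiou, arXiv:1509.06368.
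\end{thebibliography}

\end{document}
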